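\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\fc}{f_{\rm c}}
\newcommand{\Na}{N_{\rm a}}
\newcommand{\J}{{\bf J}}
\newcommand{\Jr}{{\bf J}_{\rm r}}
\newcommand{\q}{{\bf q}}
\newcommand{\x}{{\bf x}}
\newcommand{\tp}{^{\rm T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{Worst-Case Performance Limits of\\ Array Localization in Multipath}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The localization information of an antenna array consists of a distance part and a direction part, and multipath reduces both. This paper determines how large the reduction can be, with no restriction on the number of paths or on their mutual spacing. Let the signal occupy $[\fc-B,\fc+B]$, and let the excess delays satisfy $\sum_l1/(\pi\Delta_l)\le\mu<B$. We show that, as the smallest excess delay grows, the equivalent Fisher information matrix is at least that of a single-path channel whose signal is filtered to the half-width $\sqrt{B^2-\mu^2}$. The spectrum is only required to have a locally integrable reciprocal. For a flat spectrum the bound holds for all delays up to an absolute constant. The half-width is optimal. With complex path gains and a flat spectrum, the worst-case fraction of distance information tends to $(1-\mu^2/B^2)^{3/2}$ for every array, and the information is uniformly positive if and only if $\mu<B$. With real gains and bounded multipath energy, we prove the corresponding law with $\mu/2$ in place of $\mu$ and a shifted carrier.
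\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{n} agent equipped with an antenna array can infer its position from the delays and the arrival angles of the signals sent by anchors. The Cram\'er--Rao bound for this problem is described by the equivalent Fisher information matrix (EFIM) \cite{SW}. Han, Shen, Zhang, Win and Meng \cite[Thm.~2]{Han} obtained the EFIM for modulated signals with unknown initial phases. In their formula each line-of-sight (LOS) anchor contributes distance information through the baseband signal and direction information through the carrier.

Multipath enters that formula through a factor $1-\chi_j$, where $\chi_j\in[0,1]$ is the path-overlap coefficient of \cite{SW}. No bound on $\chi_j$ is given when the paths overlap. Moreover, distinct translates of a bandlimited signal always overlap. The formula therefore guarantees no positive amount of information in a multipath channel.

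Later studies of array localization let the bandwidth or the number of antennas grow, so that a given set of paths becomes orthogonal and the loss disappears \cite{AS,WWS,Kak}. In the super-resolution literature, bounds that are uniform in the number of paths assume that every two paths are separated \cite{Moi,FM}. Results for closely spaced sources concern a fixed number of sources and deteriorate as the cluster shrinks \cite{BGY,Wen}. Localization, however, requires only the first path, and the other paths need not be resolved from each other.

In this paper, we bound the EFIM in terms of the \emph{multipath load} $\sum_l1/(\pi\Delta_l)$, where $\Delta_l$ is the excess delay of the $l$-th path. To our knowledge, no sharp bound of this kind was known, even for one antenna. The main contributions are as follows.
\begin{itemize}
\item We show that a load of at most $\mu$ asymptotically costs no more than filtering the signal from the half-width $B$ to $\sqrt{B^2-\mu^2}$. For flat spectra we also give bounds that hold for all delays (Theorem~\ref{th:low}).
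\item We show that this half-width cannot be enlarged. The bound on the distance information is attained by every array, and the bound on the direction information is attained by a two-element array up to $O(B/\fc)$ (Theorem~\ref{th:opt}).
\item For the real-gain model of \cite{Han} with bounded multipath energy, we show that the load counts only half and that the retained band may move below the carrier (Theorem~\ref{th:real}).
\end{itemize}

The proofs rely on several classical ideas. Exponentials whose frequencies have summable reciprocals are incomplete on every interval \cite{Sch,LK}, and our results give sharp quantitative forms of this fact. Extremal subharmonic functions, and the replacement of their Riesz measures by zeros, come from Beurling--Malliavin theory \cite{Koo}. The density in Lemma~\ref{le:exp} also occurs in the Erd\H{o}s--Tur\'an problem \cite{ShW}. The extremal channels are analogous to incomplete polynomials \cite{SV} and reflect the rule of $\pi$ polynomial degrees per wavelength \cite{GO}.

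Section~\ref{sec:model} describes the model. Section~\ref{sec:static} presents the main results, and Section~\ref{sec:ext} applies them to moving agents and to anchor geometry. Section~\ref{sec:num} gives numerical values, and Section~\ref{sec:con} concludes the paper.

\emph{Notation:} ${\bf A}\succeq{\bf B}$ means that ${\bf A}-{\bf B}$ is positive semi-definite; $x_+=\max\{x,0\}$; $\|h\|_w^2=\int|h|^2w$; and $\Jr(\phi)=[\cos\phi\ \sin\phi]\tp[\cos\phi\ \sin\phi]$. A function $h$ is Hermitian if $h(-\nu)=h^*(\nu)$. We write $\hat\eta(z)=\int\eta(\nu)e^{-i\nu z}d\nu$.

\section{System Model}\label{sec:model}
\subsection{Signals and Channels}
We use the setting of \cite{Han} and consider only LOS anchors. The agent has $\Na$ antennas with centroid ${\bf p}\in\mathbb R^2$ and known orientation $\psi$. Antenna $k$ has polar coordinates $(d_k,\psi+\psi_k)$ relative to ${\bf p}$. The distance and direction from anchor $j$ to ${\bf p}$ are $D_j$ and $\phi_j$.

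The known signal $s(t)$ has a Fourier transform supported in $[\fc-B,\fc+B]$, where $B\le\fc$. Its energy spectrum, normalized to unit integral, is $w(\nu)$. The spectrum is \emph{flat} if $w=1/(2B)$ on the band. Antenna $k$ receives from anchor $j$ the waveform
\begin{align}
r_{jk}(t)&=e^{i\xi_j}\sum_{l=0}^{L_j}\alpha_j^{(l)}s\big(t-\tau_{jk}^{(l)}\big)+z_{jk}(t),\qquad t\in\mathbb R,\\
\tau_{jk}^{(l)}&=\tau_j^{(l)}-d_k\cos\big(\phi_j^{(l)}-\psi-\psi_k\big)/c .\label{eq:delay}
\end{align}
The noises are independent and white Gaussian, with spectral density $N_0/2$ in each real component. The LOS path has $\tau_j^{(0)}=D_j/c$, $\phi_j^{(0)}=\phi_j$ and a real gain. The phase $\xi_j$, all gains, and the delays and angles of the paths $l\ge1$ are unknown. All gains are nonzero.

In the \emph{real-gain model} of \cite{Han}, every $\alpha_j^{(l)}$ is real. In the \emph{complex-gain model}, used for example in \cite{AS,Kak}, the gains with $l\ge1$ are complex.

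\begin{definition}[Multipath Load]
Let $\Delta_{jkl}=\tau_{jk}^{(l)}-\tau_{jk}^{(0)}$ for $l\ge1$. The channel from anchor $j$ belongs to $\cC(\mu,\Delta)$ if, for every antenna $k$,
\begin{equation}
\min_l\Delta_{jkl}\ge\Delta>0\qquad\text{and}\qquad\sum_{l=1}^{L_j}\frac1{\pi\Delta_{jkl}}\le\mu .
\end{equation}
\end{definition}
The load $\mu$ has the dimension of a frequency. The class does not restrict the gains, the angles or the mutual spacing of the paths.

\subsection{Location Estimation and Error Bounds}
Different anchors have different nuisance parameters, so the EFIM for the position is a sum $\J_{\rm e}({\bf p})=\sum_j\J_j$. The squared position error bound (SPEB) is ${\rm tr}\{\J_{\rm e}({\bf p})^{-1}\}$. From now on we fix one anchor and drop its index. Define
\[
b_{kl}=2\pi\Delta_{kl},\qquad e_{kl}(\nu)=\frac{\alpha^{(l)}}{\alpha^{(0)}}e^{-i\nu b_{kl}},\qquad M_k=\sum_{l\ge1}e_{kl},
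\]
and $\lambda=8\pi^2\mathsf{SNR}/c^2$, where $\mathsf{SNR}=|\alpha^{(0)}|^2\int|s|^2/N_0$.

\begin{proposition}[Variational Form of the EFIM]
For a displacement $\x$, let $u_k=c\,\x\tp\nabla\tau_k^{(0)}$. Then
\begin{equation}\label{eq:var}
\x\tp\J\x=\lambda\min_{a,\xi,(p_k)}\sum_k\big\|a+i\xi(1+M_k)-i\nu u_k-p_k\big\|_w^2 .
\end{equation}
Here $a,\xi\in\mathbb R$, and $(p_k)_k$ ranges over the real span of the vectors
\[
(e_{kl})_k,\qquad(i\nu e_{kl})_k,\qquad\big(i\nu d_k\sin(\phi^{(l)}-\psi-\psi_k)\,e_{kl}\big)_k,\qquad l\ge1,
\]
to which the vectors $(ie_{kl})_k$ are added in the complex-gain model.
\end{proposition}
\begin{IEEEproof}
The Fisher information form is $2/N_0$ times the squared norm of the derivative of the noiseless waveforms. Its Schur complement is the minimum over the nuisance increments, which also defines the EFIM when the nuisance block is singular. Apply Parseval's identity, factor out the LOS waveform at each antenna, and rescale the nuisance increments by $c/2\pi$.
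\end{IEEEproof}

Let $\J^0(f_0,W)$ be the single-path EFIM when only the frequencies in $[f_0-W,f_0+W]$ are observed:
\begin{equation}\label{eq:J0}
\x\tp\J^0(f_0,W)\x=\lambda\min_{\xi\in\mathbb R}\sum_k\int_{f_0-W}^{f_0+W}(\xi-\nu u_k)^2w(\nu)\,d\nu .
\end{equation}
By (\ref{eq:delay}), $c\nabla\tau_k^{(0)}=\q_1+\theta_k\q_2$. Here $\q_1$ and $\q_2$ are the unit vectors with directions $\phi$ and $\phi+\pi/2$, and $\theta_k=d_k\sin(\phi-\psi-\psi_k)/D$. We have $\sum_k\theta_k=0$ and $\sum_k\theta_k^2=\Na G/D^2$, where $G$ is the squared array aperture function of \cite{Han} at the incident angle. Hence
\begin{equation}\label{eq:J0b}
\J^0(f_0,W)=\lambda\Na\Big[R(f_0,W)\,\Jr(\phi)+T(f_0,W)\frac{G}{D^2}\,\Jr\big(\phi+\tfrac\pi2\big)\Big],
\end{equation}
where $R=\min_\xi\int(\nu-\xi)^2w$ and $T=\int\nu^2w$, both integrals being over $[f_0-W,f_0+W]$. The matrix $\J^0(\fc,B)$ is the far-field EFIM of \cite[Thm.~2]{Han} with $\chi=0$. For a flat spectrum and a sub-band of the signal band,
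\begin{equation}\label{eq:flat}
R(f_0,W)=\frac{W^3}{3B},\qquad T(f_0,W)=\frac WB\Big(f_0^2+\frac{W^2}3\Big).
\end{equation}
We call $\q_1\tp\J\q_1$ the \emph{distance information} and $\q_2\tp\J\q_2$ the \emph{direction information}.

\begin{remark}
Multipath does not in general multiply $\J^0(\fc,B)$ by a scalar. Take a flat spectrum with $B\le\fc/2$, and one path with a real gain arriving from the LOS direction. Choose its scaled delay $b\in(0,\pi/\fc]$ so that $\int\nu^2\cos(\nu b)w=0$, which is possible by continuity. Then $(i\nu\theta_k)_k$ is orthogonal to all nuisance vectors in (\ref{eq:var}), and the direction information is unchanged. On the other hand, $\int(\nu-\fc)\sin((\nu-\fc)b)w>0$ implies that $i(\nu-\fc)$ is not orthogonal to both $e^{-i\nu b}$ and $i\nu e^{-i\nu b}$. So the distance information strictly decreases if the gain is small. The scalar factor of \cite{Han} must therefore be replaced by a matrix statement.
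\end{remark}

\section{Localization Accuracy in the Static Scenario}\label{sec:static}
Throughout, we write
\begin{equation}
B_\mu=\sqrt{B^2-\mu^2},\qquad0<\mu\le B .
\end{equation}
We call the spectrum \emph{regular} if $1/w$ is integrable on compact subsets of $(\fc-B,\fc+B)$. Flat and raised-cosine spectra are regular.

\subsection{Case with Arbitrary Path Gains}
\begin{theorem}[Guaranteed EFIM]\label{th:low}
Let $0<\mu<B$, and consider any array and any channel in $\cC(\mu,\Delta)$, in either gain model.
\begin{itemize}
\item[(a)] If $w$ is regular, then for every $\epsilon>0$ there is $\Delta_0=\Delta_0(\epsilon,\mu,w)$ such that $\Delta\ge\Delta_0$ implies
\begin{equation}
\J\succeq(1-\epsilon)\,\J^0(\fc,B_\mu).
\end{equation}
\item[(b)] If $w$ is flat, then $\J\succeq\kappa\,\J^0(\fc,B_\mu)$ for every $\Delta$, where $\kappa>0$ is an absolute constant.
\item[(c)] If $w$ is flat, then also $\J\succeq\J^0\big(\fc,(B-\pi\mu/2)_+\big)$ for every $\Delta$.
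\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:low}.
\end{IEEEproof}

The number of paths in (a) may be arbitrarily large, and $\Delta_0$ does not depend on it. Part (c) follows from the classical cosine product and is included because it is fully explicit. The next theorem shows that $B_\mu$ is the correct half-width. A \emph{broadside pair} is an array of two antennas at distance $c/(2\fc)$ whose axis is perpendicular to the LOS direction.

\begin{theorem}[Optimality]\label{th:opt}
Consider the complex-gain model with any spectrum. Let $0<\mu\le B$ and $\epsilon>0$, and let $\Delta$ be sufficiently large.
\begin{itemize}
\item[(a)] For every array, some channel in $\cC(\mu,\Delta)$ satisfies
\begin{equation}
\q_1\tp\J\q_1\le\lambda\Na\Big(\int_{|\nu-\fc|\le B_\mu}(\nu-\fc)^2w+\epsilon\Big).
\end{equation}
\item[(b)] For a broadside pair, some channel in $\cC(\mu,\Delta)$ satisfies
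\begin{equation}\label{eq:pair}
\q_2\tp\J\q_2\le\lambda\Na\frac{G\fc^2}{D^2}\Big[\Big(\int_{|\nu-\fc|\le B_\mu}w\Big)^{1/2}+\frac{3B}{\fc}+\epsilon\Big]^2 .
\end{equation}
\end{itemize}
The multipath gains of these channels can be taken arbitrarily small.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:opt}.
\end{IEEEproof}

If $w$ is symmetric about $\fc$, the integral in (a) equals $R(\fc,B_\mu)$, so the two theorems match. Part (b) matches the direction term of Theorem~\ref{th:low} up to $O(B/\fc)$ in the retained fraction.

\begin{corollary}[Worst-Case Distance Information]\label{co:flat}
In the complex-gain model with a flat spectrum, every array satisfies
\begin{equation}
\lim_{\Delta\to\infty}\ \inf_{\cC(\mu,\Delta)}\frac{\q_1\tp\J\q_1}{\q_1\tp\J^0(\fc,B)\q_1}=\Big(1-\frac{\mu^2}{B^2}\Big)_+^{3/2}.
\end{equation}
The infimum of the distance information over all channels with load at most $\mu$ is positive if and only if $\mu<B$.
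\end{corollary}
\begin{IEEEproof}
Combine (\ref{eq:flat}) with Theorems~\ref{th:low}(a), \ref{th:low}(b) and \ref{th:opt}(a). The classes increase with $\mu$, which covers $\mu>B$.
\end{IEEEproof}

We draw the following observations.
\begin{itemize}
\item The extremal channel is a tight cluster of $\lfloor\pi\mu\Delta\rfloor$ paths at the excess delay $\Delta$. It erases the edges of the band and leaves the center intact.
\item About $\pi B\Delta$ paths beyond the excess delay $\Delta$ are necessary and sufficient to remove the distance information. Antennas do not raise this threshold, since the cluster may arrive from the LOS direction.
\item The guaranteed fraction of direction information is about $(1-\mu^2/B^2)^{1/2}$, so direction information degrades more slowly than distance information.
\end{itemize}

The two following remarks show that neither the error term nor the condition on the spectrum can simply be deleted from Theorem~\ref{th:low}(a).

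\begin{remark}
One cannot take $\kappa=1$ in Theorem~\ref{th:low}(b). Consider one path from the LOS direction with scaled delay $b$ and a complex gain such that $e_{k1}=e^{-ifb}$, where $f=\nu-\fc$. Then $ife^{-ifb}$ is a nuisance direction. Let $\beta=Bb$ satisfy $\cos\beta=0$. The retained fraction of distance information is at most
\[
1-\Big(\frac{\int f^2\cos(fb)\,w}{\int f^2w}\Big)^2=1-\frac9{\beta^2}+O(\beta^{-4}).
\]
Since $\mu=2/b$, we have $(1-\mu^2/B^2)^{3/2}=1-6/\beta^2+O(\beta^{-4})$, which is larger for large $\beta$.
\end{remark}

\begin{remark}
Regularity cannot be weakened to $w>0$ almost everywhere on the band. By Runge's theorem and symmetrization, there are real polynomials $Q_n$ with $Q_n(0)=0$ and $|1-Q_n|\le1/n$ on the arc $\{|z|=1,\ |\arg z|\ge2^{-n}\}$. Put paths with real gains in the LOS direction at the excess delays $l\Delta_n$, $1\le l\le\deg Q_n$, where $\Delta_n=n\deg Q_n/B$. The load tends to zero. The set $E_n$ of frequencies in the band for which $e^{-2\pi i\nu\Delta_n}$ is off the arc has measure $O(2^{-n})$. Let $w$ be proportional on the band to $\prod_{n:\,\nu\in E_n}\delta_n$, where $\delta_n=n^{-2}(1+\max_{|z|=1}|1-Q_n|)^{-2}$. Then $w>0$ almost everywhere by the Borel--Cantelli lemma. Yet $a=\xi=0$ and $p_k=-i\nu u_kQ_n(e^{-2\pi i\nu\Delta_n})$ in (\ref{eq:var}) show that $\J\to{\bf0}$.
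\end{remark}

\subsection{Case with Real Gains and Bounded Multipath Energy}
With real gains, the carrier phase of a path is tied to its delay, and a better law holds. For $E>0$, let $\cC_E(\mu,\Delta)$ be the set of real-gain channels in $\cC(\mu,\Delta)$ with $\|M_k\|_w^2\le E$ for all $k$. Thus the multipath energy is at most $E$ times the LOS energy. Define
\begin{equation}
f_\mu=\sqrt{\fc^2-\mu^2/4}.
\end{equation}

\begin{theorem}[Real-Gain EFIM]\label{th:real}
Fix the array, the spectrum, $E>0$, $\epsilon>0$ and $0<\mu\le2B$. The following hold for all sufficiently large $\Delta$.
\begin{itemize}
\item[(a)] If $w$ is regular and $\mu<2B$, then for every channel in $\cC_E(\mu,\Delta)$ there is $f_*\in[f_\mu,\fc]$ such that
\begin{equation}
\J\succeq(1-\epsilon)\,\J^0(f_*,B_{\mu/2}).
\end{equation}
\item[(b)] Some channel in $\cC_E(\mu,\Delta)$ satisfies $\q_1\tp\J\q_1\le\lambda\Na\big(R(f_\mu,B_{\mu/2})+\epsilon\big)$. For a broadside pair, some channel in $\cC_E(\mu,\Delta)$ satisfies (\ref{eq:pair}) with the integral taken over $|\nu-f_\mu|\le B_{\mu/2}$.
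\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:real} for (a) and Appendix~\ref{ap:opt} for (b).
\end{IEEEproof}

The bands in (a) and (b) have the same width, and their centers differ by at most $\mu^2/(4\fc)$. For a flat spectrum, (\ref{eq:flat}) allows us to take $f_*=f_\mu$. The worst-case fraction of distance information then tends to exactly
\begin{equation}
\Big(1-\frac{\mu^2}{4B^2}\Big)_+^{3/2}
\end{equation}
for every array and every carrier frequency.

\begin{remark}
The energy bound is needed, because the unknown phase $\xi$ multiplies all paths. Let the paths arrive from the LOS direction with $b_l\in(2\pi/\fc)\mathbb Z$, and put $f=\nu-\fc$. In (\ref{eq:var}), take $\x=\q_1$, $a=0$, $\xi=\fc$ and $p_k=i\nu M_k+p$. The residual is $-if(1+M_k)-p$. Here $p$ is any real combination of the $e^{-ifb_l}$, and so is $M_k$ (up to a small perturbation) when the gains are unrestricted. This is the approximation problem solved in the proof of Theorem~\ref{th:opt}(a). The lattice becomes dense as $\fc\to\infty$ with the baseband spectrum fixed. Hence, among bounds valid for all carriers and all gains, $B_\mu$ is also the best half-width in the real-gain model.
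\end{remark}

\section{Dynamic Scenario and Geometric Properties}\label{sec:ext}
\subsection{General Geometries and Moving Agents}
The proof of Theorem~\ref{th:low} treats each antenna separately and never uses (\ref{eq:delay}). The theorem therefore holds, with $\J^0$ defined by (\ref{eq:J0}), when the LOS delays are arbitrary differentiable functions of an arbitrary parameter vector. The other paths may even have unrelated gains and delays at different antennas. This covers spherical LOS delays, three dimensions and unknown clock offsets. It also covers an unknown orientation, since Schur complements preserve the order $\succeq$.

Consider next an agent with known velocity that observes $N_{\rm p}$ phase-coherent pulses separately, at times $t_n$ with mean zero. Assume that the delays are constant during each pulse. Every antenna--pulse pair then acts as an antenna. In the far field its gradient is $\q_1+(\theta_k+\omega t_n)\q_2$, where $\omega$ is the angular speed of the agent seen from the anchor. Theorem~\ref{th:low} thus holds with $\Na$ replaced by $\Na N_{\rm p}$ and $G/D^2$ replaced by $G/D^2+\omega^2N_{\rm p}^{-1}\sum_nt_n^2$ in (\ref{eq:J0b}). The Doppler information of \cite[Thm.~4]{Han} is guaranteed the same fraction as the array information.

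\subsection{Effects of Anchor-Agent Geometry}
Write any of the lower bounds above as $\J_j\succeq r_j\Jr(\phi_j)+s_j\Jr(\phi_j+\pi/2)$. Let $\Lambda=\sum_j(r_j+s_j)$ and $\Gamma=|\sum_j(r_j-s_j)e^{2i\phi_j}|$. The sum of the lower bounds has eigenvalues $(\Lambda\pm\Gamma)/2$. Hence, if $\Gamma<\Lambda$,
\begin{equation}
{\rm SPEB}\le\frac{4\Lambda}{\Lambda^2-\Gamma^2}
\end{equation}
for all channels in the given classes. For fixed intensities this guarantee is best when $\Gamma=0$. This is the criterion of \cite[Thm.~8]{Han}, with weights that now depend on the multipath loads.

\section{Numerical Results}\label{sec:num}
Table~\ref{tab} evaluates the closed forms for a flat spectrum and $B\ll\fc$. The first three rows are limits as $\Delta\to\infty$, and the last row is valid for all delays. As an example, for a 100\,MHz channel ($B=50$\,MHz), five paths with an excess delay of 100\,ns give $\mu/B\approx0.32$.

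\begin{table}[h]
\centering
\caption{Guaranteed fractions of the single-path information}\label{tab}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$\mu/B$&0.1&0.3&0.5&0.7&0.9\\\hline
Distance, Theorem~\ref{th:low}(a)&0.985&0.868&0.650&0.364&0.083\\
Direction, Theorem~\ref{th:low}(a)&0.995&0.954&0.866&0.714&0.436\\
Distance, Theorem~\ref{th:real}(a)&0.996&0.966&0.908&0.822&0.712\\
Distance, Theorem~\ref{th:low}(c)&0.599&0.148&0.010&0&0\\\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:con}
We replaced the unspecified path-overlap coefficient in the EFIM of an array by bounds that depend only on the multipath load. In the worst case, multipath acts as a band-pass filter of half-width $\sqrt{B^2-\mu^2}$. The half-width is $\sqrt{B^2-\mu^2/4}$ for real gains with bounded energy, and both values are optimal.

Some questions remain open. We give no rate for $\Delta_0$, and the constant $\kappa$ is not optimized. The direction bound is shown to be tight only for a broadside pair, and other arrays may do better. Doppler shifts within a pulse are not treated.

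\appendices
\section{Construction of Test Functions}\label{ap:test}
Let $\cB=\{b_1,b_2,\dots\}$ be a finite multiset of positive numbers, and put $A(\cB)=\sum_l1/b_l$. We assume that $\cB$ is nonempty, since the theorems are trivial without multipath. Let $V(\cB)$ be the complex span of the functions $\nu^me^{-i\nu b}$, where $b\in\cB$ and $m\ge0$ is less than the multiplicity of $b$. A compactly supported $\eta$ \emph{annihilates} $V(\cB)$, meaning $\int\eta p=0$ for all $p\in V(\cB)$, exactly when $\hat\eta$ vanishes on $\cB$ with these multiplicities. A sequence $\cB_n$ is \emph{receding} if $\min\cB_n\to\infty$. We use standard facts on entire and subharmonic functions \cite{Lev,Ran}.

A bounded measurable function $\varrho\ge0$ is a \emph{$\sigma$-density} for $\cB$ if $\varpi=\sigma/\pi-\varrho$ is $O(t^{-2})$ at infinity and
\begin{equation}\label{eq:dens}
\sum_l\log|1-x/b_l|\le\int\log|1-x/t|\,\varpi(t)\,dt,\qquad x\in\mathbb R .
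\end{equation}

\begin{lemma}\label{le:exp}
If $A=A(\cB)<\sigma$, then a $\sigma$-density for $\cB$ is
\begin{equation}\label{eq:rho}
\varrho(t)=\frac1\pi\sum_l\frac1{Ab_l}\Big(\sigma^2-\frac{A^2}{(1-t/b_l)^2}\Big)_+^{1/2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $H$ and $\Theta$ be independent and uniform on $(0,1)$ and $(0,\pi)$. The variable $X=H/\cos\Theta$ has the density
\[
\varpi_0(t)=\int_0^{\min\{1,|t|\}}\frac{h\,dh}{\pi|t|\sqrt{t^2-h^2}}=\frac{1-(1-t^{-2})_+^{1/2}}\pi .
\]
Recall that $\mathbb E\log|\cos\Theta-\zeta|=g(\zeta)-\log2$, where the Green function $g\ge0$ vanishes on $[-1,1]$. Therefore
\[
P(z):=\mathbb E\log|z-X|-\log|z|=\mathbb E\,g(H/z)\ge0,
\]
and $P(x)=0$ for real $|x|\ge1$. Put $\sigma_l=\sigma/(Ab_l)$, so that $\sum_l\sigma_l=\sigma$. Then $\varpi(t)=\sum_l\sigma_l\varpi_0(\sigma_l(t-b_l))$, and
\begin{equation}\label{eq:pot}
\int\log|z-t|\,\varpi(t)\,dt-\sum_l\log|z-b_l|=\sum_lP(\sigma_l(z-b_l)).
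\end{equation}
The right side is nonnegative. It vanishes at $z=0$, because $\sigma_lb_l>1$. This gives (\ref{eq:dens}).
\end{IEEEproof}

The weights $1/(Ab_l)$ in (\ref{eq:rho}) sum to one. Hence $\varrho\le\sigma/\pi$. For a receding sequence with $A(\cB_n)\to A<\sigma$, the densities converge locally uniformly to $\sqrt{\sigma^2-A^2}/\pi$.

\begin{lemma}\label{le:ent}
Let $\varrho$ be a $\sigma$-density for $\cB$. Choose $z_j$, $j\in\mathbb Z$, with $z_0=0$ and $\int_0^{z_j}\varrho=j$. For a finite set $S$ of nonzero integers, the function
\[
F_S(z)=\prod_l\Big(1-\frac z{b_l}\Big)\lim_{N\to\infty}\prod_{0<|j|\le N,\ j\notin S}\Big(1-\frac z{z_j}\Big)
\]
is real entire of exponential type at most $\sigma$. With $\bar\varrho(x)=\sup_{|t|\le2|x|}\varrho(t)$, it satisfies
\begin{equation}\label{eq:F}
|F_S(x)|\le\big[e\,(2+4|x|\bar\varrho(x))\big]^{|S|+1},\qquad x\in\mathbb R .
\end{equation}
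\end{lemma}
\begin{IEEEproof}
Since $\varpi$ is integrable, $z_j=\pi j/\sigma+O(1)$. The product of the factors $j$ and $-j$ is thus $1+O(j^{-2})$ locally uniformly. For any $\sigma'>\sigma$ and large $j$, its modulus is at most $1+\sigma'^2(|z|+C)^2/(\pi j)^2$. Comparison with the product for $\sinh$ gives the type.

Let $x>0$, the case $x<0$ being symmetric, and put $h(t)=\log|1-x/t|$. This function increases on $(-\infty,0)$, decreases on $(0,x)$ and increases on $(x,\infty)$. Each cell $I_j=[z_j,z_{j+1}]$ has $\varrho$-mass one. Hence $h(z_j)\le\int_{I_j}h\varrho$ if $z_j<0$ or $z_j>x$, and $h(z_j)\le\int_{I_{j-1}}h\varrho$ if $0<z_j\le x$. For $0<|j|\le N$ with $N$ large, these inequalities use each cell in $[z_{-N},z_{N+1}]$ once, except one cell containing $x$. Removing the indices in $S$ leaves $|S|+1$ cells unused.

We have $\int_0^\infty\log|1-x^2/t^2|\,dt=0$, and $z_{-N}+z_{N+1}$ is bounded. So $\int_{z_{-N}}^{z_{N+1}}h\varrho\to-\int h\varpi$. By (\ref{eq:dens}),
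\[
\log|F_S(x)|\le\sum_{I\text{ unused}}\int_I(-h)\varrho .
\]
If $v\ge\log2$ and $-h(t)>v$, then $|t|\le2x$ and $|t-x|\le2xe^{-v}$. The set of such $t$ has $\varrho$-mass at most $4x\bar\varrho(x)e^{-v}$. Use the mass bound $1$ for $v\le\log(2+4x\bar\varrho(x))$ and this bound for larger $v$. Integration in $v$ shows that each unused cell contributes at most $1+\log(2+4x\bar\varrho(x))$.
\end{IEEEproof}

\begin{lemma}\label{le:test}
Let $\cB_n$ be receding, with uniformly bounded $\sigma$-densities that converge locally uniformly to $r/\pi>0$. For each $m\in\mathbb Z$ there are continuous functions $\eta_{n,m}$, supported in $[-\sigma,\sigma]$, with the following properties.
\begin{itemize}
\item[(i)] $\eta_{n,m}$ annihilates $V(\cB_n)$. Its transform is real on $\mathbb R$ and bounded there by $C_m(1+|x|)^{-3}$.
\item[(ii)] As $n\to\infty$, the transforms converge pointwise and $\eta_{n,m}$ converges uniformly to
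\[
\eta_m(\nu)=c_m\,e^{i\pi m\nu/r}(1+e^{i\pi\nu/r})^4\,{\bf1}_{[-r,r]}(\nu),\qquad c_m\ne0 .
\]
\end{itemize}
If $p\in L^1(-r,r)$ and $\int p\,\eta_m=0$ for all $m$, then $p=0$ almost everywhere.
\end{lemma}
\begin{IEEEproof}
Let $F_n$ be the function $F_\emptyset$ of Lemma~\ref{le:ent} for $\cB_n$, with zeros $z_{n,j}$. By (\ref{eq:F}) and the Phragm\'en--Lindel\"of principle, $|F_n(z)|\le C(1+|z|)e^{\sigma|\Im z|}$. So the family is normal, and also $z_{n,j}\to\pi j/r$. By Hurwitz's theorem, any limit has exactly the simple zeros $\pi j/r$, $j\ne0$, and it equals one at the origin. Hadamard's factorization shows that the limit is $e^{az}\sin(rz)/(rz)$. The number $a$ is real because $F_n$ is real, and the linear growth on $\mathbb R$ forces $a=0$.

Define
\[
\hat\eta_{n,m}(z)=\frac{zF_n(z)}{\prod_{j=m}^{m+4}(z-z_{n,j})}.
\]
This is an entire function of type at most $\sigma$ that vanishes on $\cB_n$. It converges locally uniformly and satisfies the bound in (i). The Paley--Wiener theorem gives the support, and dominated convergence gives the uniform convergence of $\eta_{n,m}$.

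The transform of $e^{i\pi j\nu/r}{\bf1}_{[-r,r]}$ is $2(-1)^j\sin(rz)/(z-\pi j/r)$. A partial fraction expansion therefore identifies the limit as $\eta_m$. Finally, the numbers $\int p\,\eta_m$ are nonzero multiples of the Fourier coefficients of $p(\nu)(1+e^{i\pi\nu/r})^4$ on $[-r,r]$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:low}}\label{ap:low}
Fix an antenna $k$. Let $\cB$ contain each $b_{kl}$ twice, so that $A(\cB)\le\mu$. In both gain models $p_k-i\xi M_k\in V(\cB)$. By (\ref{eq:var}) and (\ref{eq:J0}), it suffices to prove
\begin{equation}\label{eq:goal}
\|h-p\|_w^2\ge\kappa'\int_{|\nu-\fc|\le W}(\Im h)^2w
\end{equation}
for all $h=a+i(\xi-u\nu)$ with real $a,\xi,u$ and all $p\in V(\cB)$, with the constant $\kappa'$ and half-width $W$ claimed in each part. Both families of functions are invariant under translation, so we work with $f=\nu-\fc\in[-B,B]$.

\subsection{Proof of (a)}
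Suppose that (\ref{eq:goal}) fails with $\kappa'=1-\epsilon$ and $W=B_\mu$ along a receding sequence $\cB_n$, for some $h_n$ and $p_n$. Normalize the coefficient vector of $h_n$ to unit length. Then $p_n$ is bounded in $L^2(w)$. Along a subsequence, $h_n\to h\ne0$, $p_n\to p$ weakly in $L^2(w)$, and $A(\cB_n)\to A\le\mu$.

Let $\mu<\sigma<B$, and apply Lemma~\ref{le:test} to the densities (\ref{eq:rho}), with $r=\sqrt{\sigma^2-A^2}$. Since $1/w$ is integrable on $[-\sigma,\sigma]$, we have $\eta_{n,m}/w\to\eta_m/w$ in $L^2(w)$, and $p$ is integrable on $[-\sigma,\sigma]$. Thus $\int p\,\eta_m=\lim\int p_n\eta_{n,m}=0$, and $p=0$ on $(-r,r)$. Letting $\sigma\uparrow B$ gives $p=0$ on $(-B_\mu,B_\mu)$.

Weak lower semicontinuity of the norm now yields
\[
0<\int_{-B_\mu}^{B_\mu}|h|^2w\le\|h-p\|_w^2\le(1-\epsilon)\int_{-B_\mu}^{B_\mu}|h|^2w,
\]
which is a contradiction.

\subsection{Proof of (b)}
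In this part $C$ denotes absolute constants. Use (\ref{eq:rho}) with $\sigma=B$, and put $r=\pi\varrho(0)\ge B_\mu$. The function $t\mapsto\varrho(-t)$ is concave and increasing on $[0,\infty)$, and $\varrho(t)\le\varrho(-|t|)$ for all $t$.

Let $t_1=-z_{-1}$. Monotonicity gives $t_1\le\pi/r$ and $|z_{-j}|\le jt_1$. Concavity and $\int_0^{t_1}\varrho(-t)dt=1$ give $\varrho(-t)\le(2/t_1)(1+t/t_1)$ for $t\ge0$. With $v=|x|/t_1$, it follows that $|x|\bar\varrho(x)\le C(1+v^2)$.

Take $F=F_S$ with $S=\{-1,-2,-3,-4\}$. For $v\le8$, (\ref{eq:F}) gives $|F(x)|\le C$. For $v\ge8$, each of the four removed factors has modulus at least $v/8$, so $|F(x)|\le(8/v)^4|F_\emptyset(x)|$. Hence $|F(x)|\le C/(1+v^2)$ for all real $x$.

By the Paley--Wiener theorem, $F$ and $zF$ are the transforms of functions $\zeta_0$ and $\zeta_1$ supported in $[-B,B]$. They annihilate $V(\cB)$ and satisfy $\int|\zeta_0|^2\le Ct_1$ and $\int|\zeta_1|^2\le Ct_1^3$. For $h=a+i(\xi-uf)$ we have
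\[
\int h\zeta_0=a+i\xi+uF'(0),\qquad\int h\zeta_1=u,
\]
and $F'(0)$ is real. Put $d^2=\int_{-B}^B|h-p|^2$. The Cauchy--Schwarz inequality gives $\xi^2\le Ct_1d^2$ and $u^2\le Ct_1^3d^2$. Since $rt_1\le\pi$,
\[
\int_{-r}^r(\xi-uf)^2df=2r\xi^2+\tfrac23r^3u^2\le Cd^2 .
\]
This is (\ref{eq:goal}) with an absolute constant.

\subsection{Proof of (c)}
Let $W=B-\pi\mu/2>0$ and $\Pi(z)=\prod_l\cos^2(\pi z/(2b_{kl}))$. This function has type at most $\pi\mu/2$ and vanishes on $\cB$. It satisfies $\Pi(0)=1$, $\Pi'(0)=0$ and $0\le\Pi\le1$ on $\mathbb R$.

Put $\zeta=h^*{\bf1}_{[-W,W]}$, and define $\eta$ by $\hat\eta=\Pi\hat\zeta$. Then $\eta$ is supported in $[-B,B]$ and annihilates $V(\cB)$. Moreover $\int|\eta|^2\le\int|\zeta|^2$ and $\int h\eta=\int h\zeta=\int_{-W}^W|h|^2$. The Cauchy--Schwarz inequality gives $\int_{-B}^B|h-p|^2\ge\int_{-W}^W|h|^2$.

\section{Proof of Theorem~\ref{th:real}(a)}\label{ap:real}
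The real-gain model calls for test functions supported on both sidebands. We obtain them as convolutions of two functions, each with simple zeros in the transform domain. One factor must be known exactly in the limit, which requires the extremal density in place of (\ref{eq:rho}).

\subsection{The Extremal Density}
Write $z=x+iy$, and let $A(\cB)<\sigma$. Let $\cU(\cB,\sigma)$ be the set of functions $v\le\sigma|y|$ for which $v-\sum_l\log|z-b_l|$ is subharmonic on $\mathbb C$. By (\ref{eq:pot}), this set contains
\[
\tilde U(z)=\sigma|y|-\sum_lP(\sigma_l(z-b_l)).
\]
The functions $v-\sum_l\log|z-b_l|$ are locally uniformly bounded above, by the maximum principle. Their regularized supremum is subharmonic. Hence $\cU(\cB,\sigma)$ has a largest element $U=U_{\cB,\sigma}$, which is even in $y$.

\begin{lemma}\label{le:ext}
The Riesz measure of $U$ is $\sum_l\delta_{b_l}+\varrho(t)dt$, where $\varrho\le2\sigma$ is a $\sigma$-density for $\cB$. There is a number $r(\cB,\sigma)\in[\sqrt{\sigma^2-A(\cB)^2},\sigma]$ with the following properties, for receding sequences with $A\le A_0<\sigma$.
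\begin{itemize}
\item[(i)] $U_{\cB_n,\sigma}-r(\cB_n,\sigma)|y|\to0$ and $\varrho_n-r(\cB_n,\sigma)/\pi\to0$ locally uniformly.
\item[(ii)] If the points of $\cB_n$ and $\cB_n'$ can be matched at distances at most a fixed $d$, then $r(\cB_n,\sigma)-r(\cB_n',\sigma)\to0$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Put $U_0=U-\sum_l\log|z-b_l|$ and $Z=\{x\in\mathbb R:U(x)=0\}$, which is a closed set. Consider a closed disc that misses $\mathbb R$, or a small disc on which $U<0$. Replacing $U_0$ in this disc by the harmonic extension of its boundary values keeps $U$ in $\cU(\cB,\sigma)$, by the maximum principle. By maximality, $U_0$ is harmonic off $Z$.

Let $\mathfrak m$ be the Riesz measure of $U$. For $x\in Z$, Jensen's formula gives
\[
\mathfrak m([x-t,x+t])\le\int_0^{et}\mathfrak m([x-s,x+s])\frac{ds}s\le\frac{2e\sigma t}\pi\le2\sigma t .
\]
So the Riesz measure of $U_0$ has a density $\varrho\le2\sigma$ on $\mathbb R$.

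In the upper half-plane, $\sigma y-\tilde U$ is the Poisson integral of an integrable function $\tilde v\ge0$. This function has compact support in $[t_0,\infty)$, where $t_0=(1-A/\sigma)\min\cB$. The harmonic function $\sigma y-U$ lies between $0$ and this Poisson integral. It is therefore the Poisson integral of some $v$ with $0\le v\le\tilde v$. Outside the support of $\tilde v$ we obtain
\begin{equation}\label{eq:poi}
U(z)=|y|\Big(\sigma-\frac1\pi\int\frac{v(t)\,dt}{|z-t|^2}\Big),\qquad\pi\varrho(x)=\sigma-\frac1\pi\int\frac{v(t)\,dt}{(x-t)^2}.
\end{equation}
Define $r(\cB,\sigma)=\pi\varrho(0)$. The same formulas hold for $\tilde U$, with $\tilde v$ and the density (\ref{eq:rho}). Thus $r(\cB,\sigma)\ge\sqrt{\sigma^2-A^2}$. Since $t_0\to\infty$ and $\int v/t^2\le\pi\sigma$, (\ref{eq:poi}) proves (i).

By (\ref{eq:poi}), $\varpi=\sigma/\pi-\varrho$ is $O(t^{-2})$. The function $U_0-\sigma|y|+\int\log|z-t|\varpi(t)dt$ is harmonic on $\mathbb C$ with logarithmic growth, so it is constant. Since $U(x)\le0=U(0)$, inequality (\ref{eq:dens}) follows. Differentiating the same identity gives, for $h>0$,
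\begin{equation}\label{eq:der}
\partial_yU(x+ih)\ge\sum_l\frac h{(x-b_l)^2+h^2}.
\end{equation}

To prove (ii), fix $h>0$, put $k=(1+d/h)^2$, and define
\[
v_1(z)=k\big[U_{\cB,\sigma}(x+i(|y|+h))-\sigma h\big]+\sum_l\log\frac{|z-b_l'|}{|x-b_l'+i(|y|+h)|}.
\]
Then $v_1\le k\sigma|y|$. The function $v_1-\sum_l\log|z-b_l'|$ is even in $y$ and harmonic off $\mathbb R$. Its upward normal derivative on $\mathbb R$ is nonnegative, by (\ref{eq:der}) and $|x-b_l+ih|^2\le k|x-b_l'+ih|^2$. It is therefore subharmonic, and $v_1\in\cU(\cB',k\sigma)$.

Fix $\sigma_0\in(A_0,\sigma)$, and choose $\vartheta\in(0,1]$ with $\vartheta k\sigma+(1-\vartheta)\sigma_0=\sigma$. Then $\vartheta v_1+(1-\vartheta)U_{\cB',\sigma_0}\in\cU(\cB',\sigma)$. By (\ref{eq:poi}), $U_{\cB',\sigma_0}(iy)\ge0$, so $U_{\cB',\sigma}(iy)\ge\vartheta v_1(iy)$.

Pass to a subsequence along which the two numbers in (ii) converge to $r$ and $r'$. At $z=iy$ the sum in $v_1$ tends to zero, because $\sum_lb_l'^{-2}\to0$. By (i),
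\[
r'y\ge\vartheta k\big(r(y+h)-\sigma h\big),\qquad y>0 .
\]
Letting $y\to\infty$ and then $h\to\infty$ gives $r'\ge r$. The reverse inequality follows by symmetry.
\end{IEEEproof}

\subsection{Weak Limits of Nuisance Functions}
Let $N(\cB)$ be the real span of $e^{-i\nu b}$ and $i\nu e^{-i\nu b}$, $b\in\cB$. Its elements are Hermitian.

\begin{lemma}\label{le:two}
Let $w$ be regular, and let $\cB_n$ be receding with $A(\cB_n)\le\mu/2<B$ and $r(\cB_n,\fc)\to f_*$. If $p_n\in N(\cB_n)$ converges weakly to $p$ in $L^2(w)$, then $p=0$ for almost every $\nu$ with $|\nu-f_*|\le B_{\mu/2}$.
\end{lemma}
\begin{IEEEproof}
Fix $\tau\in\mathbb R$. In $L^2[-\fc,\fc]$, subtract from $e^{i\nu\tau}$ its orthogonal projection onto the complex conjugate of $V(\cB_n)$. Call the result $g_n$, extended by zero. It annihilates $V(\cB_n)$ and satisfies $\int|g_n|\le2\fc$. It is Hermitian by uniqueness of the projection.

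Let $g$ be a weak limit point of $g_n$. Since $(g_n-e^{i\nu\tau})^*\in V(\cB_n)$ on $[-\fc,\fc]$, Lemma~\ref{le:test} with the extremal $\fc$-densities shows that $g=e^{i\nu\tau}$ on $(-f_*,f_*)$. Moreover $\log|\hat g_n/(2\fc)|\in\cU(\cB_n,\fc)$. By Lemma~\ref{le:ext}(i), $|\hat g(z)|\le2\fc e^{f_*|\Im z|}$, so $g$ vanishes outside $[-f_*,f_*]$. Therefore
\begin{equation}\label{eq:gl}
(z-\tau)\hat g_n(z)\to2\sin(f_*(z-\tau)).
\end{equation}

Let $\mu/2<\sigma<B$, and pass to a subsequence with $A(\cB_n)\to A$. Take $\eta_{n,m}$ from Lemma~\ref{le:test} for the $\sigma$-densities (\ref{eq:rho}). Here $r=\sqrt{\sigma^2-A^2}\le f_*$. Define $\gamma_n$ by $\hat\gamma_n=(z-\tau)\hat\eta_{n,m}$, and put $\zeta_n=\gamma_n*g_n$. The function $\gamma_n$ is supported in $[-\sigma,\sigma]$. The transform $\hat\zeta_n=\hat\gamma_n\hat g_n$ is real and has at least double zeros on $\cB_n$. Hence $\zeta_n$ is Hermitian and annihilates $N(\cB_n)$.

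Clearly $\zeta_n(\nu)=0$ for $|\nu|>\fc+\sigma$. Now let $|\nu|<\fc-\sigma$. On $[-\sigma,\sigma]$, the function $s\mapsto g_n(\nu-s)$ is a combination of $e^{-is\tau}$ and elements of $V(\cB_n)$. All of these are annihilated by $\gamma_n$, so $\zeta_n(\nu)=0$ here too. Since $\zeta_np_n$ is Hermitian with integral zero,
\begin{equation}\label{eq:half}
\Re\int_{\fc-\sigma}^{\fc+\sigma}\zeta_np_n=0 .
\end{equation}

We have $|\hat\zeta_n(x)|\le C(1+|x|)^{-2}$. By (\ref{eq:gl}) and dominated convergence, $\zeta_n$ converges uniformly to
\[
ie^{if_*\tau}\eta_m(\nu-f_*)-ie^{-if_*\tau}\eta_m(\nu+f_*).
\]
The second term vanishes for $\nu>0$, because $r\le f_*$. By the regularity of $w$ we may pass to the limit in (\ref{eq:half}), and we get
\[
\Re\Big\{ie^{if_*\tau}\int\eta_m(\nu)\,p(\nu+f_*)\,d\nu\Big\}=0 .
\]
As $\tau$ is arbitrary, the integral vanishes for every $m$. So $p=0$ on $(f_*-r,f_*+r)$. Since $r\ge\sqrt{\sigma^2-\mu^2/4}$, letting $\sigma\uparrow B$ completes the proof.
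\end{IEEEproof}

\subsection{Completion of the Proof}
Let $\cB^k$ contain each $b_{kl}$ once, so that $A(\cB^k)\le\mu/2$. Assign to the channel the frequency $f_*=r(\cB^1,\fc)\in[f_\mu,\fc]$.

Suppose that the claim fails along a sequence of channels with $\Delta\to\infty$. By (\ref{eq:var}) and (\ref{eq:J0}), for each of them there are an antenna $k$, a function $h=a+i(\xi-u\nu)$ and $p_k\in N(\cB^k)$ with
\[
\|h+i\xi M_k-p_k\|_w^2<(1-\epsilon)\int_{|\nu-f_*|\le B_{\mu/2}}|h|^2w .
\]
Normalize $(a,\xi,u)$ to unit length. Since $\|M_k\|_w^2\le E$, the functions $p_k$ are bounded in $L^2(w)$. Pass to a subsequence along which $k$ is fixed, $h$ and $f_*$ converge, and $M_k$ and $p_k$ converge weakly.

By (\ref{eq:delay}), $|b_{kl}-b_{1l}|\le8\pi\max_{k'}d_{k'}/c$. Lemma~\ref{le:ext}(ii) shows that $r(\cB^k,\fc)$ has the same limit as $f_*$. Both $M_k$ and $p_k$ lie in $N(\cB^k)$, so by Lemma~\ref{le:two} their weak limits vanish on the limiting band. Weak lower semicontinuity gives the same contradiction as in the proof of Theorem~\ref{th:low}(a).

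\section{Proofs of Optimality}\label{ap:opt}
\begin{lemma}\label{le:app}
Let $\Psi$ be smooth and real on $(-1,1)$. Let $h$ be smooth with compact support in
\[
\big\{x\in(-1,1):|\Psi'(x)|\sqrt{1-x^2}<\rho\big\}.
\]
If $b\to\infty$ and $n/b\to\rho$, then the uniform distance on $[-1,1]$ from $he^{ib\Psi}$ to the polynomials of degree less than $n$ tends to zero.
\end{lemma}
\begin{IEEEproof}
Consider the $m$-th Fourier coefficient of the even function $h(\cos\theta)e^{ib\Psi(\cos\theta)}$, for $|m|\ge n$. The phase in its integral is $-m[\theta-(b/m)\Psi(\cos\theta)]$. For large $b$, on the support of $h(\cos\theta)$, the bracket has a derivative bounded away from zero and bounded higher derivatives, uniformly in $m$ and $b$. Two integrations by parts bound the coefficient by $Cm^{-2}$. The partial sum over $|m|<n$ is a polynomial in $\cos\theta$ of degree less than $n$, and its error is $O(1/n)$.
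\end{IEEEproof}

All channels below have $L=\lfloor\pi\mu\Delta\rfloor$ paths from one direction. Their scaled excess delays $b_1,\dots,b_L$ at the centroid are distinct and decrease to a point $b$. We take $b=2\pi\Delta$ for the distance bounds and $b=2\pi\Delta+\pi/(2\fc)$ for the broadside pair. The channels then lie in $\cC(\mu,\Delta)$, and $2L/b\to\mu$.

We use the following fact about confluent divided differences. As $b_l\to b$ with $L$ fixed, the real span of $e^{-isb_l}$ and $ise^{-isb_l}$ approximates every function
\begin{equation}\label{eq:conf}
Q(is)e^{-isb},\qquad Q\text{ a real polynomial},\quad\deg Q<2L,
\end{equation}
uniformly on bounded sets of $s$.

\subsection{Proof of Theorem~\ref{th:opt}}
Put $f=\nu-\fc$. Choose the phases of the gains so that $(\alpha^{(l)}/\alpha^{(0)})e^{-i\fc b_l}$ is real. Their moduli are arbitrary. The gain and delay derivatives then generate the real span $\mathcal N$ of $e^{-ifb_l}$ and $ife^{-ifb_l}$, multiplied at each antenna by the phase factor of the common direction.

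Let $h$ be smooth and Hermitian in $f$, with compact support in $\{B_\mu<|f|<B\}$. Apply Lemma~\ref{le:app} with $x=f/B$, $\Psi=Bx$, $n=2L$ and $\rho=\mu$. It gives a polynomial close to $he^{ifb}$. The Hermitian part of this polynomial is equally close and has the form $Q(if)$ with $Q$ real. By (\ref{eq:conf}), $h$ is uniformly as close to $\mathcal N$ as we wish, once $\Delta$ is large and the cluster is tight.

Let $\Xi$ be smooth and even, with $0\le\Xi\le1$ and compact support in $\{B_\mu<|f|<B\}$. We take it close in $L^2(w)$ to the indicator of this set.

For (a), let the paths arrive from the LOS direction, and take $\x=\q_1$, $a=0$ and $\xi=\fc$. The term $i\xi M_k$ is a nuisance direction and can be absorbed in $p_k$. The residual at each antenna is $-if-p$ with arbitrary $p\in\mathcal N$. Choosing $p$ close to $-if\,\Xi$ proves (a).

For (b), let the paths arrive along the array axis. Their phase factors at the two antennas are $e^{\pm i\pi\nu/(2\fc)}$. For $\x=\q_2$ we have $u_k=\pm\theta$ with $\theta^2=G/D^2$, where the sign of $\theta$ is chosen to match. Take $a=\xi=0$ and $p_k=-\fc\theta\,p\,e^{\pm i\pi\nu/(2\fc)}$, with $p\in\mathcal N$ close to $\Xi$. On the band,
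\[
\big|\pm i\nu/\fc-e^{\pm i\pi\nu/(2\fc)}\big|=\big|1+f/\fc-e^{\pm i\pi f/(2\fc)}\big|\le3B/\fc .
\]
Each residual therefore has norm at most $\fc|\theta|(3B/\fc+\|1-p\|_w)$, which proves (b).

\subsection{Proof of Theorem~\ref{th:real}(b)}
With real gains, the gain and delay derivatives generate $N(\cB)$ for $\cB=\{b_1,\dots,b_L\}$. By (\ref{eq:conf}), this space approximates all functions
\[
\big(Q_1(\nu^2)+i\nu Q_2(\nu^2)\big)e^{-i\nu b},
\]
where $Q_1$ and $Q_2$ are real of degree less than $L$.

Parametrize the band by $\nu^2=\fc^2+B^2+2\fc Bx$, $x\in[-1,1]$, and let $\Psi(x)=\nu$. A direct computation gives
\[
\Psi'(x)^2(1-x^2)=B^2-\frac{(\nu^2-\fc^2+B^2)^2}{4\nu^2}.
\]
Since $\fc^2-B^2=f_\mu^2-B_{\mu/2}^2$, this is less than $\mu^2/4$ exactly when $|\nu-f_\mu|>B_{\mu/2}$.

Let $h$ be any smooth complex function with compact support in this part of the open band. Apply Lemma~\ref{le:app} with $n=L$ and $\rho=\mu/2$ to $he^{i\nu b}$ and to $he^{i\nu b}/\nu$. Take the real part of the first approximation and the imaginary part of the second. This shows that $N(\cB)$ approximates $h$ uniformly on the band.

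The space $N(\cB)$ does not depend on the sizes of the gains. We choose them so small that $\|M_k\|_w^2\le E$ and the term $i\xi M_k$ is as small as we wish. For the distance bound, let the paths arrive from the LOS direction. Take $a=0$, let $\xi$ attain the minimum in $R(f_\mu,B_{\mu/2})$, and approximate $i(\xi-\nu)$ times a smooth cutoff to $|\nu-f_\mu|>B_{\mu/2}$. For the broadside pair, repeat the proof of Theorem~\ref{th:opt}(b) with $p\in N(\cB)$ close to this cutoff.

\begin{thebibliography}{99}
\bibitem{SW} Y. Shen and M. Z. Win, ``Fundamental limits of wideband localization---Part I: A general framework,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 10, pp. 4956--4980, 2010.
\bibitem{Han} Y. Han, Y. Shen, X.-P. Zhang, M. Z. Win, and H. Meng, ``Performance limits and geometric properties of array localization,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, no. 2, pp. 1054--1075, 2016; arXiv:1405.4372.
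\bibitem{AS} Z. Abu-Shaban, X. Zhou, T. Abhayapala, G. Seco-Granados, and H. Wymeersch, ``Error bounds for uplink and downlink 3D localization in 5G millimeter wave systems,'' \emph{IEEE Trans. Wireless Commun.}, vol. 17, no. 8, 2018.
\bibitem{WWS} Y. Wang, Y. Wu, and Y. Shen, ``Joint spatiotemporal multipath mitigation in large-scale array localization,'' \emph{IEEE Trans. Signal Process.}, vol. 67, no. 3, 2019.
\bibitem{Kak} A. Kakkavas, M. H. Casta\~neda Garc\'ia, R. A. Stirling-Gallacher, and J. A. Nossek, ``Performance limits of single-anchor millimeter-wave positioning,'' \emph{IEEE Trans. Wireless Commun.}, vol. 18, no. 11, pp. 5196--5210, 2019.
\bibitem{Moi} A. Moitra, ``Super-resolution, extremal functions and the condition number of Vandermonde matrices,'' in \emph{Proc. ACM STOC}, 2015; arXiv:1408.1681.
\bibitem{FM} M. Ferreira Da Costa and U. Mitra, ``On the stability of super-resolution and a Beurling--Selberg type extremal problem,'' in \emph{Proc. IEEE ISIT}, 2022; arXiv:2202.02932.
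\bibitem{BGY} D. Batenkov, G. Goldman, and Y. Yomdin, ``Super-resolution of near-colliding point sources,'' \emph{Inf. Inference}, vol. 10, no. 2, 2021.
\bibitem{Wen} C. Wen, J. Lu, Q. Jiang, and C. K. Chui, ``Fisher information and the minimum mean-square error for locating closely spaced point sources,'' arXiv:2610.32018, 2026.
\bibitem{Sch} L. Schwartz, \emph{\'Etude des sommes d'exponentielles}, 2nd ed. Paris: Hermann, 1959.
\bibitem{LK} W. A. J. Luxemburg and J. Korevaar, ``Entire functions and M\"untz--Sz\'asz type approximation,'' \emph{Trans. Amer. Math. Soc.}, vol. 157, 1971.
\bibitem{Koo} P. Koosis, \emph{The Logarithmic Integral II}. Cambridge Univ. Press, 1992.
\bibitem{ShW} R. Shu and J. Wang, ``The sharp Erd\H{o}s--Tur\'an inequality,'' arXiv preprint, 2021.
\bibitem{SV} E. B. Saff and R. S. Varga, ``The sharpness of Lorentz's theorem on incomplete polynomials,'' \emph{Trans. Amer. Math. Soc.}, vol. 249, 1979.
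\bibitem{GO} D. Gottlieb and S. A. Orszag, \emph{Numerical Analysis of Spectral Methods}. SIAM, 1977.
\bibitem{Lev} B. Ya. Levin, \emph{Lectures on Entire Functions}. Amer. Math. Soc., 1996.
\bibitem{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}. Cambridge Univ. Press, 1995.
\end{thebibliography}
\end{document}
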